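\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Birational rigidity of singular double cones\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\pf}{\noindent{\bf Proof.} }
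\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\paragraph{Abstract.} We consider Fano double covers of index one of a quadric
of rank four, in any dimension $N\ge3$. We prove that such a variety is
birationally rigid if its singularities are quadratic of rank at least four and
its class group has rank two. For $N\ge4$ it is superrigid. No general position
is assumed. Grinenko had treated threefolds with a smooth branch divisor
satisfying a generality condition. For threefolds we also show that the bound
on the rank of the singularities is optimal, and that the classification of
Mori structures fails whenever the class group is larger.

\section{Double cones with quadratic singularities}

We work over $\CC$. Let $N\ge3$ and $d=N-1$. Consider the quadric
$$
Q=\{x_1x_4=x_2x_3\}\subset\PP^{N+1}
$$
with vertex $\Lambda\simeq\PP^{N-3}$. A {\it double cone} is a double cover
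$\pi:X\to Q$ given by $w^2=f$, where $f$ is a form of degree $2d$. We assume:
\begin{itemize}
\item[{\bf(Q)}] every singular point of $X$ is a hypersurface singularity whose
equation begins with a quadratic form of rank at least $4$.
\end{itemize}
For $N=3$ this says that $X$ is nodal. In general it implies that $X$ is
terminal and $\codim\Sing X\ge3$, and that general threefold sections of $X$ are
nodal.

Put $\Sigma=\pi^{-1}(\Lambda)$. Condition (Q) holds at a point of $\Sigma$
exactly when $x_1,\dots,x_4$ and $w^2-f$ have independent differentials there.
So $\Sigma$ is smooth. It is irreducible of degree $2$ if $N\ge4$. If $N=3$, it
consists of two points, and the vertex $O=\Lambda$ is not on the branch divisor.

\paragraph{The two fibrations.} The two pencils of $(N-1)$-planes on $Q$ lift to
pencils $|F|$ and $|G|$ on $X$, and
$$
-K_X\sim H\sim F+G,
$$
where $H$ is the hyperplane class. The same letters denote these classes on
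other models. The graphs of $|F|$ and $|G|$ are small modifications $V\to X$ and
$U\to X$, fibred over $\PP^1$ and related by a flop. Their roles are symmetric,
so we describe $V$.

The variety $V$ is a double cover of the $\PP^{N-1}$-bundle $\PP(\cE)$, where
$\cE=\cO(1)^{2}\oplus\cO^{N-2}$. Its fibres $F_t$ are double spaces of index
one. The exceptional set of $V\to X$ is $T\simeq\Sigma\times\PP^1$, and it is
the base locus of $|G|$. Along $T$ the variety $V$ is smooth and the fibres are
transversal to $T$. For $N=3$ we have $T=s_1\cup s_2$, a union of two disjoint
sections. Degrees of cycles are taken with respect to $H$. We have $H^N=4$ and
$F\cdot H^{N-1}=2$.

\paragraph{The class group.} Our second assumption is $\rk\Cl X=2$. It says that
$V/\PP^1$ and $U/\PP^1$ are Mori fibre spaces. In particular their fibres are
irreducible. They are also reduced, since $f|_\Lambda\ne0$.

\begin{proposition}\label{class}
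If $\codim\Sing(X\setminus\Sigma)\ge4$, then $\rk\Cl X=2$. This applies when
$X\setminus\Sigma$ is smooth, or has only singularities of rank at least $5$.
\end{proposition}
\pf For $N=3$ this is proved in \cite[\S1]{Gr1}. Let $N\ge4$. Substitute the
products $u_iv_j$ ($i,j=0,1$) for $x_1,\dots,x_4$, and denote the other
coordinates by $z$. We get an affine hypersurface
$\hat X=\{w^2=f(u_iv_j,z)\}$ of dimension $N+2$. Its open subset
$\{u\ne0,\ (v,z)\ne0\}$ is a $(\CC^*)^2$-bundle over $V$, and symmetrically for
$U$. The remaining points lie on $\{u=v=0\}$, where $\hat X$ is smooth away from
the origin, or on the planes $\{u=z=0\}$ and $\{v=z=0\}$. So $\hat X$ is regular
in codimension $3$. By Grothendieck's theorem \cite[XI, 3.14]{SGA} its graded
coordinate ring is factorial. Hence $\Cl V=\ZZ^2$. \qed

\section{Birational involutions}\label{invol}

Let $N=3$ and $\rk\Cl X=2$. The generic fibre $V_\eta$ is a del Pezzo surface of
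degree $2$ and Picard rank $1$. We use the following facts from
\cite[Theorem 2.6]{Is}.
\begin{itemize}
\item Suppose that a mobile subsystem of $|-nK_{V_\eta}|$ has multiplicity
$\nu>n$ at a rational point. Then the blow-up of this point is a del Pezzo
surface of degree $1$. Its Bertini involution maps the system into
$|-(3n-2\nu)K_{V_\eta}|$.
\item Every birational map from $V_\eta$ to a del Pezzo surface of Picard rank
$1$ is a composition of such involutions and an isomorphism.
\end{itemize}
A rational point of $V_\eta$ is a section $l$ of $V/\PP^1$. We write
$\tau_l\in\Bir X$ for its Bertini involution, when this exists, and we do the
same for $U$. Let $B(X)$ be the group generated by all these involutions. For
$N\ge4$ we put $B(X)=\{\rm id\}$.

\section{Statement of the results}

For a mobile linear system $\cM$ on a normal projective variety $Y$, let
$\alpha(Y,\cM)$ be the supremum of the rational $\beta\ge0$ such that
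$\cM+\beta K_Y$ is $\QQ$-linearly equivalent to an effective divisor. Let
$\alpha_{\rm virt}(\cM)$ be the infimum of these thresholds for the strict
transforms of $\cM$ on all normal projective birational models.

\begin{definition}
The variety $X$ is birationally rigid if for every mobile system $\cM$ there is
$\chi\in\Bir X$ with $\alpha(X,\chi_*\cM)=\alpha_{\rm virt}(\cM)$. It is
superrigid if one can always take $\chi={\rm id}$.
\end{definition}
This is the notion of rigidity used in \cite{Gr1}. It allows more than one Mori
structure.

\begin{theorem}\label{main}
Let $X$ be a double cone of dimension $N\ge3$ that satisfies {\rm(Q)} and has
$\rk\Cl X=2$. Then $X$ is birationally rigid, and $\chi$ can be chosen in
$B(X)$. In particular, $X$ is superrigid if $N\ge4$.
\end{theorem}

Two fibrations are {\it square equivalent} if there is a fibrewise birational
map between them that is an isomorphism on generic fibres.

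\begin{corollary}\label{cor}
Let $X$ be as in Theorem \ref{main}.

\noindent{\rm(i)} Every Mori fibre space birational to $X$ is square equivalent
to $V/\PP^1$ or $U/\PP^1$. In particular, $X$ is irrational and is not
birational to a conic bundle.

\noindent{\rm(ii)} The group $\Bir X$ is generated by $B(X)$ and $\Aut X$. Thus
$\Bir X=\Aut X$ for $N\ge4$.
\end{corollary}

For nodal threefolds, Corollary \ref{cor}(i) holds exactly when $\rk\Cl X=2$.
Moreover, the number $4$ in (Q) cannot be lowered.

\begin{proposition}\label{sharp}
Let $N=3$.

\noindent{\rm(i)} If $X$ is nodal and $\rk\Cl X\ge3$, then $X$ is birational to
a conic bundle or to a Mori fibration into del Pezzo surfaces of degree at least
$3$.

\noindent{\rm(ii)} There is a double cone with $\rk\Cl X=2$ and only quadratic
singularities of rank at least $3$ that is not birationally rigid.
\end{proposition}
The example in (ii) is singular along a curve. We do not settle the case of
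threefolds with isolated singular points of rank $3$.

\paragraph{Earlier work.} Grinenko \cite{Gr1} proved Theorem \ref{main} when
$N=3$, the branch divisor is smooth, and a further condition (A) holds: the
members of $|F|$ and $|G|$ are smooth along every line lying in a member of each
pencil. In that case he also determined the relations in $\Bir X$, which we do
not study. Theorem \ref{main} removes (A), allows any number of nodes, and holds
in all dimensions.

Double covers of a {\it smooth} quadric with singular branch divisor were
treated by Shramov \cite{Sh} for nodal factorial threefolds, and by Johnstone
\cite{Jo} in higher dimension. For other fibrations over $\PP^1$ see
\cite{Pu1,Gr2} (smooth del Pezzo fibrations), \cite{KOPP} (degree $1$, with
$cA_1$ points) and \cite{Pu2} (pencils of Fano double covers).

Section \ref{maxsing} follows the methods of Pukhlikov \cite{Pu1,Pu3} and Corti
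\cite{Co}. Two further arguments are needed. On a nodal threefold a line in a
fibre can be a maximal centre, and Section \ref{codim2} deals with such lines.
Points of $s_1\cup s_2$ are where \cite{Gr1} uses (A). We treat them in Section
\ref{vertex}, by means of the elliptic fibration that \cite{Gr1} uses to
construct involutions.

\section{Maximal singularities}\label{maxsing}

Let $X$ be as in Theorem \ref{main}, and let $\cM\sim_\QQ aF+bG$ be mobile.
Intersecting with curves in general fibres of $V$ and $U$ shows that the
effective cone is spanned by $F$ and $G$. So $\alpha(X,\cM)=\min(a,b)$. After
interchanging $V$ and $U$ if necessary, we have
$$
\cM\sim_\QQ nH+mF,\qquad n=\alpha(X,\cM),\quad m\ge0 .
$$
Suppose $n>0$, and put $D=\frac1n\cM$ and $\mu=m/n$. For a prime divisor $E$
over $V$, let $a(E)$ be its discrepancy with respect to $(V,D)$. Fix a
resolution $W\to V$ on which the strict transform $D_W$ is free, and put
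$$
\lambda_t=\max_E\frac{-a(E)}{\ord_EF_t}\ge0,
$$
where $E$ runs over the components of the fibre of $W$ over $t$.

\begin{proposition}\label{key}
If $N=3$, assume that $\mult_lD\le1$ for every section $l$ of $V/\PP^1$. Then

\noindent{\rm(i)} $a(E)\ge0$ for every $E$ whose centre dominates $\PP^1$;

\noindent{\rm(ii)} $\sum_t\lambda_t\le\mu$.
\end{proposition}

\paragraph{Deduction of Theorem \ref{main}.} If $N=3$ and $\mult_lD>1$ for a
section $l$, then $\tau_l$ decreases $\alpha(X,\cM)\in\frac12\ZZ_{\ge0}$. After
finitely many such steps, choosing between $V$ and $U$ each time, either $n=0$
and we are done, or Proposition \ref{key} applies. In the latter case
\begin{equation}\label{eff}
K_W+D_W\sim_\QQ\Bigl(\mu-\sum\lambda_t\Bigr)F+
\Bigl(\sum\lambda_tF_t+\sum_{E\subset W}a(E)E\Bigr),
\end{equation}
where $F_t$ is the full fibre of $W$. Both summands are effective. We may choose
$W$ to dominate any given model, so $\alpha_{\rm virt}(\cM)=n$. \qed

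The proof of Proposition \ref{key} ends in Section \ref{vertex}. Let $Z$ be the
intersection cycle of two general members of $D$. Write $Z=Z^h+\sum Z_t$, where
$Z^h$ is horizontal and $Z_t$ lies in $F_t$. Then
\begin{equation}\label{degZ}
\deg Z^h+\sum\deg Z_t=4+4\mu,\qquad Z^h\cdot F\cdot H^{N-3}=2 .
\end{equation}

\paragraph{Centres in the singular locus.} The first lemma will be used again in
Section \ref{vertex}.

\begin{lemma}\label{quadric}
Let $\Omega=\PP^1\times\PP^1$, with rulings $F$ and $G$. Let $E_0$ be a prime
divisor on a smooth model $\Omega'\to\Omega$, with centre in a fibre $F_0$. Let
$A$ be its log discrepancy and $\rho=\ord_{E_0}F_0$. If $y\ge0$ and the class
$aF+bG-yE_0$ is pseudo-effective on $\Omega'$, then
$$
y\le a\rho+b(A-\rho).
$$
In particular, $(\Omega,\Delta)$ is log canonical for every effective
$\Delta\equiv\nu(F+G)$ with $\nu\le1$.
\end{lemma}
\pf After increasing $a$ and $b$ slightly, we have an effective
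$\Delta\equiv aF+bG$ with $\ord_{E_0}\Delta\ge y$. Write
$\Delta=a_0F_0+\Delta_1$, where $\Delta_1$ does not contain $F_0$. Then
$a_0\le a$ and $\Delta_1\cdot F_0=b$. By inversion of adjunction \cite{Ka}, the
pair $(\Omega,F_0+\frac1b\Delta_1)$ is log canonical near $F_0$. So
$\ord_{E_0}\Delta_1\le b(A-\rho)$. \qed

\begin{lemma}\label{nodes}
If the centre $B$ of $E$ lies in $\Sing V$, then $a(E)\ge0$.
\end{lemma}
\pf This is the usual argument; compare \cite[Theorem 3.10]{Co} and \cite{Sh}.
Let $x\in B$ be general. Let $\nu$ be the order of $D$ along the exceptional
quadric of the blow-up of $x$. In the fibre through $x$, take the preimage $C$
of a general line through the image of $x$. It has a double point at $x$, and no
component of it lies in a general member of $D$. So $2=D\cdot C\ge2\nu$.

Take a general threefold section $Y$ through $x$ and blow up its node $x$, with
exceptional divisor $R\simeq\PP^1\times\PP^1$. The strict transform $\tilde D$
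has class $(\nu,\nu)$ on $R$. By Lemma \ref{quadric} and inversion of
adjunction, $(\tilde Y,\tilde D+R)$ is log canonical near $R$. Hence $(Y,D|_Y)$
is log canonical near $x$, and each divisor $E'$ with centre $x$ has discrepancy
at least $-1+(2-\nu)\ord_{E'}R\ge0$.

If $\codim B=3$, this proves the lemma. If $\codim B\ge4$ and $a(E)<0$, cut by
general hyperplanes until $B$ becomes the point $x$, and then by general
hyperplanes through $x$. By inversion of adjunction $(Y,D|_Y)$ is not log
canonical at $x$, a contradiction. \qed

\paragraph{Counting multiplicities.} Let $Y$ be a horizontal component of $Z$,
and let $x$ be a smooth point of $V$. Intersecting with the fibre through $x$
gives $\mult_xY\le Y\cdot F\cdot H^{N-3}$. If $Y\not\subset T$, then
$Y\cdot G\cdot H^{N-3}\ge0$. Therefore
\begin{equation}\label{mults}
\mult_xZ^h\le2,\qquad \mult_xZ_t\le\deg Z_t,\qquad
\mult_xY\le\deg Y\ \mbox{ if }\ Y\not\subset T.
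\end{equation}

\begin{lemma}\label{count}
Let $a(E)<0$, and suppose that the centre $B$ of $E$ has codimension at least
$3$. Then $B$ lies in a fibre $F_t$. With $\lambda=-a(E)/\ord_EF_t$ we have
$$
\deg Z_t\ge2+4\lambda .
$$
Moreover, unless $N=3$ and $B\in s_1\cup s_2$, we have
\begin{equation}\label{strong}
\deg Z^h+\deg Z_t\ge4+4\lambda .
\end{equation}
\end{lemma}
\pf By Lemma \ref{nodes}, $V$ is smooth at the generic point of $B$. Blow up the
successive centres $B_0=B,B_1,\dots,B_{K-1}$ of $E$ until $E$ appears.
Superscripts denote strict transforms. Put
$$
\delta_i=\codim B_{i-1}-1,\qquad \nu_i=\mult_{B_{i-1}}D^{i-1},
$$
and let $K_0$ be the last index with $\delta_i\ge2$. For $i\le K_0$ put
$m_i=\mult_{B_{i-1}}Z^{i-1}$. Let $p_i>0$ be the number of paths from the last
vertex to the $i$-th one in the graph of the resolution. By
\cite[Chapter 2, \S2]{Pu3},
$$
-a(E)=\sum_{i\le K}p_i(\nu_i-\delta_i),\qquad
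\sum_{i\le K_0}p_im_i\ge\sum_{i\le K}p_i\nu_i^2 .
$$
Since $\nu_i^2\ge4\nu_i-4$, we get
\begin{equation}\label{pm}
\sum_{i\le K_0}p_im_i\ge4\sum_{i\le K_0}p_i(\delta_i-1)-4a(E).
\end{equation}
If $B$ is horizontal, then all $m_i\le2$ by (\ref{mults}), which contradicts
(\ref{pm}). So $B\subset F_t$ for some $t$.

Let $I$ be the set of $i\le K_0$ with $B_{i-1}\subset F_t^{i-1}$. Then
$-a(E)\ge\lambda\sum_{i\in I}p_i$, and $m_i\le2$ for $i\notin I$. So some
$i\in I$ satisfies
$$
m_i\ge4(\delta_i-1)+4\lambda .
$$
As $m_i\le2+\deg Z_t$, the first assertion follows. So does (\ref{strong}) if
$\delta_i\ge3$. If $B_{i-1}\not\subset T^{i-1}$, then $m_i\le\deg Z^h+\deg Z_t$
by (\ref{mults}), and (\ref{strong}) follows again.

In the remaining case $B_{i-1}$ has codimension $3$ and lies in
$T^{i-1}\cap F_t^{i-1}$. Since $T$ and $F_t$ are transversal, this intersection
is the strict transform of $T\cap F_t$. Hence $i=1$, and $B$ is a component of
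$T\cap F_t$. For $N=3$ this is the excepted case. For $N\ge4$ we have
$B\simeq\Sigma$ and $\mult_BZ_t\ge2+4\lambda$. In $F_t$, the preimage of a
general line through a general point of $\Lambda$ meets $B$ twice. So
$\deg Z_t\ge2(2+4\lambda)$. \qed

\section{Maximal subvarieties of codimension two}\label{codim2}

A centre $B$ of codimension $2$ with $a(E)<0$ satisfies $\mult_BD>1$. We first
bound multiplicities along a line.

Let $\mathcal A=\CC[t,x,y,z,w]/(w^2-f)$ be a graded normal domain, where
$$
\deg x=\deg y=\deg z=1,\qquad\deg w=d\ge2,\qquad\deg t\in\{0,1\}.
$$
Suppose that the threefold $Y={\rm Proj}\,\mathcal A$ is nodal and contains the
line $L=\{t=x=w_1=0\}$, where $w_1=w-q(y,z)$. Write the equation of $Y$ as
$\Phi_1+\Phi_2+\dots=0$, where $\Phi_j$ is a form of degree $j$ in $t,x,w_1$
with coefficients in $\CC[y,z]$. Then $\Phi_1\ne0$. Write
$\Phi_1=\gamma\varphi$, where $\gamma\in\CC[y,z]$ and the coefficients of
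$\varphi$ are coprime.

\begin{lemma}\label{line}
Let $g\in\mathcal A$ be homogeneous, with $\mult_Lg>\deg g$. If $\deg t=1$, then
$\deg\varphi=1$ and $g\in(\varphi)$. If $\deg t=0$ and $g\notin(t)$, then
$\deg\varphi=1$.
\end{lemma}
\pf Introduce a variable $\psi$ of degree $\deg\varphi$, and present
$\mathcal A$ by the relations
$$
\varphi-\psi=0,\qquad \gamma\psi+\Phi_2+\Phi_3+\dots=0 .
$$
Give $y,z$ weight $0$, give $t,x,w_1$ weight $1$, and give $\psi$ weight $2$.
The parts of lowest weight are $\varphi$ and $\gamma\psi+\Phi_2$. We claim that
they define an integral complete intersection in $\mathbb A^6$. Project it to
the $(y,z)$-plane.
\begin{itemize}
\item Over $\{(y,z)\ne0,\ \gamma\ne0\}$ it is a vector bundle of rank $2$.
\item A root of $\gamma$ is a node of $Y$, so there $\Phi_2$ does not vanish
identically on $\varphi=0$. Hence these fibres also have dimension $2$.
\item The fibre over the origin has dimension at most $3$, because $\Phi_2$
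contains $w_1^2$.
\end{itemize}
So the scheme is a complete intersection of dimension $4$, irreducible and
generically reduced. This proves the claim.

It follows that the weight filtration on $\mathcal A$ has an integral associated
graded ring. So it defines a valuation, which is centred at the generic point of
$L$ and is at least $1$ on the ideal of $L$. This valuation is therefore at
least $\mult_L$. Consequently $g$ is a combination of monomials whose weight
exceeds their degree. Each of them must contain $t$ with $\deg t=0$, or $\psi$
with $\deg\varphi\le1$. Finally, $\deg\varphi=0$ is possible only if $\deg t=0$
and $\varphi$ is proportional to $t$. \qed

\paragraph{Horizontal centres.} Let $B$ be horizontal of codimension $2$, with
$\mult_BD>1$. By (\ref{degZ}), $B\cdot F\cdot H^{N-3}=1$. For $N=3$ this makes
$B$ a section, contrary to the hypothesis. For $N\ge4$, cut a general fibre by
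$N-4$ general members of $|H|$. We obtain a nodal double cover of $\PP^3$, on
which $B$ cuts a line. Apply Lemma \ref{line}, with $\deg t=1$, to equations of
multiples of the members of $\cM$. The restriction of $\cM$ then has a fixed
component, which is impossible. With Lemma \ref{count}, this proves Proposition
\ref{key}(i).

Since $D_W$ is free and the horizontal discrepancies are nonnegative, we now
have
\begin{equation}\label{all}
a(E)\ge-\lambda_t\ord_EF_t
\end{equation}
for {\it every} divisor $E$ over $V$ with centre in $F_t$. Whenever
$\lambda_t>0$, fix a divisor $E_t$ for which equality holds.

\paragraph{Vertical centres.}
\begin{lemma}\label{special}
Suppose that the centre $L$ of $E_{t_0}$ has codimension $2$. Then $N=3$, and
$L$ is a line in the ramification divisor. Moreover,
$\mult_LD=1+\lambda_{t_0}$. There are a coordinate $t$ on the base, vanishing at
$t_0$, and a local basis $x,y,z$ of $\cE$, such that $L=\{t=x=w=0\}$ and
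\begin{equation}\label{normal}
f\equiv x\gamma(y,z)+t^2h(y,z)\pmod{x^2,\,xt,\,t^3},
\end{equation}
with $\gamma$ and $h$ coprime.
\end{lemma}
\pf Put $c=\mult_LD>1$. The divisor $D|_{F_{t_0}}$ has degree $2$, so $L$ maps
isomorphically onto a hyperplane $\Pi=\{t=x=0\}$ of the fibre of $\PP(\cE)$. Cut
$V$ by $N-3$ general members of $|H|$, and apply Lemma \ref{line} with
$\deg t=0$. We find $\deg\varphi=1$. So $\varphi$ does not involve $w_1$, which
means that $q=0$. Since its coefficients are coprime, we may take
$\varphi=x+t\cdot(\mbox{linear form})$.

Thus $f|_\Pi=0$. Write $f\equiv x\gamma+t\gamma_1$ modulo $(t,x)^2$, where
$\gamma$ and $\gamma_1$ are forms on $\Pi$. We have shown that $\gamma\ne0$ and
that $\gamma$ divides $\gamma_1$ on a general line of $\Pi$. Hence it does so on
$\Pi$. Replacing $x$ by $x+t\gamma_1/\gamma$ gives (\ref{normal}), with $\gamma$
and $h$ forms on $\Pi$. At a common zero of $\gamma$ and $h$, the quadratic part
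of $w^2-f$ would be $w^2-x\cdot(\mbox{linear form})$, of rank at most $3$. So
they have no common zero, and $N=3$.

It remains to show that $\lambda_{t_0}=c-1$. At its generic point, $L$ is cut
out by $t$ and $w$. Blow up $L$ there, with exceptional divisor $E_1$. We claim
that $\mult_CD^1\le1$ for every curve $C\subset E_1$ dominating $L$.

For $C=E_1\cap F_{t_0}^1$ we have $c+\mult_CD^1\le2$, since $D|_{F_{t_0}}$ has
degree $2$. To see the other curves, substitute $x=t^2x'$ and $w=tw'$. This
gives a fibration with central fibre
$$
F'=\{w'^2=x'\gamma(y,z)+h(y,z)\}\subset\PP(1,1,1,2),
$$
which agrees with $E_1\setminus F_{t_0}^1$ over the generic point of $L$. The
surface $F'$ is smooth away from the point $y=z=0$. The strict transform of $D$
cuts on it an effective divisor $D'\equiv-K_{F'}$, of degree $2$.

Suppose that $C$ has coefficient $k>1$ in $D'$. Then $C$ has degree $1$, so it
is given by $x'=l(y,z)$, $w'=q'(y,z)$. Here $q'\ne0$, because $\gamma$ and $h$
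are coprime. Let $C'$ be the conjugate line and $k'$ its coefficient. Both lines
lie in the smooth locus of $F'$, so $C'^2=-1$ and $C\cdot C'=2$. Then
$$
k+k'\le2,\qquad 0\le(D'-kC-k'C')\cdot C'=1-2k+k' .
$$
This gives $k\le1$, and the claim is proved.

So after the blow-up, the strict transform of $D$ is canonical over the generic
point of $L$. Therefore
$$
-a(E_{t_0})\le(c-1)\ord_{E_{t_0}}E_1\le(c-1)\ord_{E_{t_0}}F_{t_0}.
$$
This gives $\lambda_{t_0}\le c-1$. The reverse inequality is (\ref{all}) for
$E_1$. \qed

Call such a fibre {\it special}, and denote its line by $L_t$. The image of
$L_t$ in $Q$ lies in the branch divisor, so it does not contain $O$. For a
special fibre we have
\begin{equation}\label{weak}
\deg Z_t\ge(1+\lambda_t)^2\ge4\lambda_t .
\end{equation}

\begin{lemma}\label{bundle}
If every fibre with $\lambda_t>0$ is special, then $\sum\lambda_t\le\mu$.
\end{lemma}
\pf Suppose that $\sum\lambda_t>\mu$. At each special fibre, replace the local
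basis $x,y,z$ of $\cE=\cO(1)^2\oplus\cO$ by $x/t,\ ty,\ tz$. We get a bundle
$$
\cE'=\cO(e_1)\oplus\cO(e_2)\oplus\cO(e_3),\qquad e_1\ge e_2\ge e_3 .
$$
The valuation $\ord_{L_t}$ is invariant under the covering involution. On
$\PP(\cE)$ it is the monomial valuation with weights $1$ for $t$ and $2$ for
$x$. The push-forward of a member of $\cM$ is given by a section of
${\rm Sym}^{2n}\cE\otimes\cO(2m)$, of weight at least $2n(1+\lambda_t)$. In the
new basis this section is divisible by $t^{2n\lambda_t}$. So it yields a section
of
$$
{\rm Sym}^{2n}\cE'\otimes\cO\Bigl(2n\bigl(\mu-\sum\lambda_t\bigr)\Bigr),
$$
where the twist is negative. If $e_2\le0$, all such sections are divisible by
the coordinate that corresponds to $\cO(e_1)$. This contradicts the mobility of
$\cM$. Hence $e_1+e_2\ge2$.

At a special fibre, $\bigwedge^2\cE'$ has the basis
$x\wedge y,\ x\wedge z,\ t^2y\wedge z$. Therefore
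$$
\cO(e_1+e_2)\subset\textstyle\bigwedge^2\cE'\subset\bigwedge^2\cE
=\cO(2)\oplus\cO(1)^2 .
$$
The first sheaf must coincide with $\cO(2)=\bigwedge^2(\cO(1)^2)$. So at a
special fibre this summand lies in $x\wedge\cE$, which means that $x$ belongs to
$\cO(1)^2$. But $\cO(1)^2$ consists of the linear forms vanishing at $O$, and
$x$ does not vanish there. \qed

Now suppose that Proposition \ref{key}(ii) fails. By Lemma \ref{bundle}, some
$E_t$ has a centre of codimension at least $3$. By Lemma \ref{count} and
(\ref{weak}), $\deg Z_t\ge4\lambda_t$ for all $t$. If (\ref{strong}) held for
one $E_t$, or if two of the centres had codimension at least $3$, then
$\deg Z\ge4+4\sum\lambda_t$. This contradicts (\ref{degZ}). So the proposition
is proved for $N\ge4$. For $N=3$ one case is left, up to notation:
\begin{itemize}
\item[$(*)$] the centre of $E=E_{t_0}$ is the point $s_1\cap F_{t_0}$, and all
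other fibres with $\lambda_t>0$ are special.
\end{itemize}

\section{Singularities infinitely near the vertex}\label{vertex}

Assume $(*)$, and put $\lambda=\lambda_{t_0}$ and
$\lambda'=\sum_{t\ne t_0}\lambda_t$. We shall prove that
$\lambda+\lambda'\le\mu$. The idea is to restrict $D$ to elliptic surfaces and
to use that the mobile part has nonnegative square.

\paragraph{The elliptic fibration.} Let $\tilde V\to V$ be the blow-up of $s_1$
and $s_2$, with exceptional divisors $R_1$ and $R_2$. Projection from $O$ gives
a morphism $\tilde V\to\Omega=\PP^1\times\PP^1$. Since $f(O)\ne0$, it is given
locally over $\Omega$ by
\begin{equation}\label{ell}
w^2=p(y)^2+h_1y+h_0 .
\end{equation}
Here $p$ is monic and quadratic in $y$, and its coefficients, like $h_0$ and
$h_1$, are functions on the base. The divisors $R_1,R_2$ are the two sections at
infinity. The morphism is smooth along them, and $R_i|_{R_i}\sim-F-G$. All
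fibres are reduced. A fibre is reducible exactly when $h_0=h_1=0$, and then its
components are $w=\pm p(y)$.

Put
$$
b_i=1-\mult_{s_i}D\in[0,1],\qquad \sigma=b_1+b_2,\qquad
\theta=2\sigma-b_1^2-b_2^2 .
$$
The strict transform of $D$ has the class
$$
\tilde D\sim_\QQ(1+\mu)F+G+b_1R_1+b_2R_2,
$$
and $K_{\tilde V}+\tilde D-b_1R_1-b_2R_2$ is the pull-back of $K_V+D$.

The restriction of $\ord_E$ to $\CC(\Omega)$ is nontrivial. So it equals
$k\ord_{E_0}$, where $k\ge1$ and $E_0$ is a prime divisor on a smooth model
$\Omega'\to\Omega$. We take this model to be an isomorphism away from the ruling
$F_0$ over $t_0$. Let $A$ and $\rho$ be as in Lemma \ref{quadric}. Then
$\ord_EF_{t_0}=k\rho$.

Let $\Gamma$ be a general member of an arbitrary very ample system on $\Omega'$.
The surface $S=\tilde V\times_\Omega\Gamma$ is normal. It has disjoint sections
$r_1,r_2$, coming from $R_1,R_2$, and is smooth along them. We use Mumford's
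intersection numbers on $S$. The pull-back $D_S$ of $\tilde D$ satisfies
\begin{equation}\label{DS}
D_S^2=\bigl((\theta+2\sigma\mu)F+\theta G\bigr)\cdot\Gamma .
\end{equation}
Its fixed part is vertical. On a resolution of $S$ and of the base points, write
$D_S=M+\sum_{\xi\in\Gamma}\Phi_\xi$, where $M$ is free and $\Phi_\xi\ge0$ lies
over $\xi$. Then
\begin{equation}\label{loss}
0\le M^2=D_S^2-\sum_\xi\varepsilon_\xi,\qquad
\varepsilon_\xi=\Phi_\xi\cdot(D_S+M).
\end{equation}
Every $\varepsilon_\xi$ is nonnegative, because $b_i\ge0$ makes $D_S$ nef on the
fibres.

The line $L_t$ in a special fibre maps isomorphically onto the corresponding
ruling of $\Omega$. If $\xi$ lies on this ruling, then $D_S$ has an isolated
base point of multiplicity at least $1+\lambda_t$ over $\xi$. Since
$\sigma\le2$, we get
\begin{equation}\label{lossline}
\varepsilon_\xi\ge(1+\lambda_t)^2\ge2\sigma\lambda_t .
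\end{equation}

\paragraph{The fibres over $E_0$.} Fix $\xi\in\Gamma\cap E_0$, and let
$C\subset S$ be the fibre over $\xi$. Let $L$ be the component of $C$ that meets
$r_1$. If $C$ is reducible, let $L'$ be the other component, and put
$\kappa=L\cdot L'=-L^2=-L'^2$.

\begin{lemma}\label{kappa}
If $C$ is reducible, then $A\ge2$ and $\kappa\ge1/(A-1)$.
\end{lemma}
\pf The surface $F_{t_0}$ is irreducible, so $h_0$ and $h_1$ do not both vanish
along $F_0$. Hence the centre of $E_0$ is a point $o$, and $A\ge2$. Put
$j=\min(\ord_{E_0}h_0,\ord_{E_0}h_1)$. Choose the sign of $w$ so that $w=p$ on
$L$. We have $(w-p)(w+p)=h_1y+h_0$, so near $C$
$$
{\rm div}(w-p)=jL+r_1+r_3-2r_2,
$$
where $r_3$ is a section. Intersecting with $L'$ gives
$$
j\kappa=2-r_3\cdot L'\ge1 .
$$
So the lemma holds if $j\le A-1$. This is the case if $h_0$ or $h_1$ defines a
smooth curve at $o$.

Suppose that both vanish to order at least $2$ at $o$. Let $y_0$ be any root of
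$p$ over $o$. The point $y=y_0$, $w=0$ over $o$ is then singular on $\tilde V$,
so it is a node. By (\ref{ell}), the curve $h_1y_0+h_0=0$ has a node at $o$.
This curve is log canonical, whence
$$
j\le\ord_{E_0}(h_1y_0+h_0)\le A .
$$
Only the case $j=A$ remains. Let $\tau$ be a parameter on $\Gamma$ at $\xi$. The
restriction of $(h_1y+h_0)/\tau^j$ to $C$ now vanishes at no root of $p$. So
$r_3$ misses $L'$, and $\kappa=2/A\ge1/(A-1)$. \qed

\begin{lemma}\label{local}
We have $\sigma\ge1$ and $\varepsilon_\xi\ge A\theta+2\sigma\lambda\rho$.
\end{lemma}
\pf Near $C$ write $D_S=cL+c'L'+D_m$, where $D_m$ is mobile. The term $c'L'$ is
absent if $C$ is irreducible. The curve $L$ is cut out by a divisor on
$\tilde V\times_\Omega\Omega'$ lying over $E_0$. This divisor has discrepancy
$A-1-c$ with respect to $(V,D)$, and $F_{t_0}$ has order $\rho$ along it. By
(\ref{all}),
$$
\beta:=A-1+\lambda\rho-c\ge0 .
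$$

The centre of $E$ on $\tilde V$ lies in $R_1$. So its centre on
$\tilde V\times_\Omega\Omega'$ is the curve in $R_1\times_\Omega\Omega'$ over
$E_0$. As $\Gamma$ is general, $E$ cuts out a divisor $\Theta$ over $S$, with
centre the smooth point $P=r_1\cap L$ and with $\ord_\Theta L=k$. Let $a_\Theta$
be its discrepancy over $S$. Since $\tilde V\to\Omega$ is smooth along $R_1$,
$$
-\lambda k\rho=a(E)=a_\Theta+k(A-1)+b_1\ord_\Theta r_1-\ord_\Theta D_S .
$$
Equivalently,
\begin{equation}\label{theta}
\ord_\Theta D_m-a_\Theta=b_1\ord_\Theta r_1+k\beta .
\end{equation}

Let $m_1\ge m_2\ge\dots$ be the multiplicities of $D_m$ at the successive
centres of $\Theta$. Let $p_1\ge p_2\ge\dots$ be the corresponding numbers of
paths. The left side of (\ref{theta}) is $\sum p_i(m_i-1)$. The right side is at
least $p_1(b_1+\beta)$, because $p_1$ is the order of the maximal ideal of $P$
along $\Theta$. By Abel summation there is $J\ge1$ with
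$$
\sum_{i\le J}(m_i-1)\ge b_1+\beta\ge0 .
$$
In particular $\sigma=D_m\cdot C\ge m_1\ge1$. Now
$m_i^2\ge2\sigma(m_i-1)+2\sigma-\sigma^2$, and $2\sigma-\sigma^2\ge0$. Hence
\begin{equation}\label{points}
\sum_{i\le J}m_i^2\ge2\sigma(b_1+\beta)+2\sigma-\sigma^2 .
\end{equation}

The number $\varepsilon_\xi$ is the sum of two contributions. The base points of
$D_m$ contribute at least $\sum m_i^2$. The fixed part $\Phi=cL+c'L'$
contributes $2\Phi\cdot D_S-\Phi^2$. If $C$ is irreducible, this is
$2\sigma c$. Otherwise $D_S\cdot L=b_1$ and $D_S\cdot L'=b_2$, and it equals
$$
2\sigma c-2b_2(c-c')+\kappa(c-c')^2\ge2\sigma c-b_2^2/\kappa .
$$
By Lemma \ref{kappa}, in both cases it is at least $2\sigma c-(A-1)b_2^2$. Add
(\ref{points}), and use $c+\beta+1=A+\lambda\rho$ and
$2\sigma b_1-\sigma^2=b_1^2-b_2^2$. We obtain
$$
\varepsilon_\xi\ge2\sigma\lambda\rho+A(2\sigma-b_2^2)+b_1^2
\ge2\sigma\lambda\rho+A\theta .
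$$
The lemma is proved. \qed

\paragraph{End of the proof.} By (\ref{DS}), (\ref{loss}), (\ref{lossline}) and
Lemma \ref{local}, the class
$$
\bigl(\theta+2\sigma(\mu-\lambda')\bigr)F+\theta G
-(A\theta+2\sigma\lambda\rho)E_0
$$
has nonnegative degree on every very ample $\Gamma$. So it is pseudo-effective
on $\Omega'$. Lemma \ref{quadric} gives
$$
A\theta+2\sigma\lambda\rho\le A\theta+2\sigma(\mu-\lambda')\rho .
$$
As $\sigma\rho>0$, we conclude that $\lambda+\lambda'\le\mu$. This proves
Proposition \ref{key}, and with it Theorem \ref{main}. \qed

\section{Proofs of Corollary \ref{cor} and Proposition \ref{sharp}}

\paragraph{Corollary \ref{cor}(i).} Let $X'\to S'$ be a Mori fibre space
birational to $X$.

Suppose that $\dim S'>0$. The pull-back of a very ample system on $S'$ has
virtual threshold $0$. After applying an element of $B(X)$, it is therefore
composed with $|F|$ or $|G|$, say with $|F|$. So $S'\simeq\PP^1$, and the
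generic fibre of $X'$ is birational to $V_\eta$. For $N=3$ the two fibres are
isomorphic by Section \ref{invol}. For $N\ge4$, Proposition \ref{key}(i) shows
that no mobile system on $V_\eta$ has a maximal singularity. By the
Noether--Fano inequality, the birational map of generic fibres is then an
isomorphism.

Suppose that $S'$ is a point. A very ample system $|-nK_{X'}|$ has virtual
threshold $n$. After applying an element of $B(X)$, we have (\ref{eff}) for its
strict transform, on a common resolution $W$. Let $r$ be the Picard number of
$W$. Since $X'$ is terminal, $K_W+D_W$ is $\QQ$-linearly equivalent to exactly
one effective divisor, and its support consists of all $r-1$ exceptional
divisors of $W\to X'$. So $\mu=\sum\lambda_t$, and this divisor is the second
summand in (\ref{eff}). That summand omits a component of every fibre, and the
fibres of $V$ are irreducible. Hence it has no more components than $W\to V$ has
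exceptional divisors, that is, at most $r-2$. This is a contradiction.

\paragraph{Corollary \ref{cor}(ii).} Let $\chi\in\Bir X$. Since $-K_X$ is ample,
a birational self-map that is an isomorphism in codimension $1$ is an
automorphism.

If $N\ge4$, the proof of (i) shows that $\chi$ permutes the two pencils and is
an isomorphism on their generic fibres. A divisor contracted by $\chi$ or
$\chi^{-1}$ would then be a member of both pencils, which is impossible.

Let $N=3$. Compose $\chi$ with an element of $B(X)$, and interchange $V$ and $U$
in the source if necessary. We may then assume that $\chi$ takes $|F|$ to $|F|$
and is an isomorphism on generic fibres. The pull-back of $|G|$ is a pencil in
$|H+mF|$, for an integer $m\ge-1$. Its multiplicity along any section is at most
$1$. If $m\ge0$, its virtual threshold is $1$ by (\ref{eff}), whereas it must be
$0$. So $m=-1$, and $\chi$ takes $|G|$ to $|G|$.

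Take a rational $3$-form on the target with divisor $-F-G$, for general members
$F$ and $G$. Its pull-back has divisor $-F-G+\sum c_tF_t$, for the corresponding
members on the source. So $\sum c_t=0$. Here $c_t=0$ if $F_t$ is not contracted.
Otherwise $c_t$ is the discrepancy of $F_t$ with respect to the target pair
$(V,F+G)$. Its centre misses the general $F$. It lies on the general $G$ only if
it is a point of $s_1\cup s_2$, where $V$ and $G$ are smooth. Hence $c_t>0$. It
follows that $\chi$ contracts no divisor, and the same applies to $\chi^{-1}$.
\qed

\paragraph{Proposition \ref{sharp}(i).} If all fibres of $V$ are irreducible,
then $V_\eta$ has Picard rank $\rk\Cl X-1\ge2$. If some fibre is reducible, its
components cut lines on the generic fibre $U_\eta$, and then $U_\eta$ has Picard
rank at least $2$. Take a $\QQ$-factorialization of the corresponding fibration,
and run the minimal model program over $\PP^1$. It ends either with a conic
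bundle, or with a del Pezzo fibration whose generic fibre has been contracted
nontrivially. In the second case the degree is at least $3$.

\paragraph{Proposition \ref{sharp}(ii).} Take $f=q_1q_2$, with general quadratic
forms $q_1,q_2$. Then $X$ has two nodes over $O$. Its other singular points form
the smooth irreducible curve $\{q_1=q_2=w=0\}$, and they have rank $3$. The
blow-up of this curve is
$$
\tilde X=\{q_1=s^2q_2\}\subset Q\times\PP^1,\qquad s=w/q_2 .
$$
All members of the pencil $\langle q_1,q_2\rangle$ on $Q$ are integral. So its
generic member has Picard rank $\rk\Cl Q=2$. The fibration $\tilde X\to\PP^1$ is
obtained from this pencil by a double cover of the base, ramified at two smooth
members. Such a base change does not alter the monodromy group acting on the
Picard lattice. Hence $\rk\Cl\tilde X=3$ and $\rk\Cl X=2$.

The pencil $|F|$ and the function $s$ define a map
$X\dashrightarrow\PP^1\times\PP^1$ whose general fibre is a conic. The pull-back
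of $|\cO(1,1)|$ has virtual threshold $0$ and is not composed with a pencil. But
every mobile system with threshold $0$ on $X$ is composed with $|F|$ or $|G|$.
So $X$ is not birationally rigid. \qed

\end{document}
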